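\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Very general points in the dynamical Rosenlicht theorem]
{On the existence of very general points in the dynamical Rosenlicht theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semigroup of dominant rational self-maps of an $n$-dimensional
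variety over an algebraically closed field $k$. Bell, Ghioca and Reichstein
proved that rational invariants separate the orbit closures of very general
points. If $k$ is countable, their theorem guarantees such points only over
extensions of transcendence degree $n$. We show that in characteristic zero
transcendence degree $n-1$ suffices for every $G$, and that $n-2$ suffices for
every group of automorphisms and every finitely generated non-torsion
semigroup. The bounds for arbitrary semigroups and for groups of automorphisms
are optimal over every countable $k$. In particular, the semigroup version of
the Zariski dense orbit conjecture is false over $\overline{\mathbb Q}$, even
for an abelian group of polynomial automorphisms of $\mathbb A^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, $X$ an irreducible quasi-projective
$k$-variety of dimension $n \geqslant 1$, and $G$ a semigroup of dominant
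rational maps $X \dasharrow X$ defined over $k$. We always adjoin the identity
to $G$. For a field $K/k$ and $x \in X(K)$, the orbit $G \cdot x$ consists of
the points $g(x)$, where $g \in G$ is defined at $x$. A closed subset
$Y \subset X$ is $G$-invariant if it contains the orbit of each of its points.
J.~P.~Bell, D.~Ghioca and Z.~Reichstein extended a classical theorem of
Rosenlicht, and a theorem of Amerik and Campana~\cite{AC}, as
follows~\cite[Theorem 1.2]{BGR}.

\begin{theorem} \label{thm.bgr}
There are a dense open subset $X_0 \subset X$, a dominant morphism
$\phi \colon X_0 \to Z$ with $\phi^* k(Z) = k(X)^G$, and countably many proper
closed $G$-invariant subsets $Y_i$ with the following property. If
$x, y \in X_0(K)$ avoid every $Y_i$ and the indeterminacy locus of every
$g \in G$, then $\phi(x) = \phi(y)$ exactly when
$\overline{G \cdot x} = \overline{G \cdot y}$.
\end{theorem}

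They deduce that over an uncountable field, a semigroup of dominant morphisms
with $k(X)^G = k$ has a dense orbit in $X(k)$~\cite[Corollary 6.1]{BGR}. If $k$
is countable, the only points which are sure to avoid the $Y_i$ are the generic
ones, and these require $\trdeg_k K \geqslant n$. We determine how far this
number can be lowered. Given $\phi$, call $x \in X_0(K)$ \emph{typical} if
\[ \overline{G \cdot x} = \overline{\phi^{-1}(\phi(x))} \quad \text{in } X_K . \]
Two typical points have the same orbit closure exactly when they have the same
image under $\phi$. If $k(X)^G = k$, a typical point is a point with a dense
orbit.

\begin{theorem} \label{thm.main}
Assume that $k$ has characteristic zero. One can choose
$\phi \colon X_0 \to Z$, with $\phi^* k(Z) = k(X)^G$, so that the following
hold for every algebraically closed field $K/k$.

\smallskip
(a) There are countably many proper closed $G$-invariant subsets
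$Y_i \subset X$, independent of $K$, such that every $x \in X_0(K)$ outside
their union is typical.

\smallskip
(b) If $\trdeg_k K \geqslant n-1$, then the typical points are Zariski dense in
$X_K$.

\smallskip
(c) The same is true if $\trdeg_k K \geqslant n-2$, provided that either

\quad (i) every $g \in G$ is a quasi-finite morphism $X \to X$, or

\quad (ii) $G$ is finitely generated and has an element of infinite order.
\end{theorem}

Condition (i) holds for every group of automorphisms, and for every semigroup
of surjective endomorphisms of a projective variety. The bounds in (b) and
(c)(i) cannot be improved.

\begin{theorem} \label{thm.sharp}
Let $k$ be any countable algebraically closed field.

\smallskip
(a) For every $n \geqslant 2$ there is a semigroup $G$ of dominant polynomial
maps of $\bbA^n$ such that $k(\bbA^n)^G = k$, and no point of $\bbA^n(K)$ has a
dense orbit if $\trdeg_k K \leqslant n-2$.

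\smallskip
(b) For every $n \geqslant 3$ there is an abelian group $G$ of polynomial
automorphisms of $\bbA^n$ such that $k(\bbA^n)^G = k$, and the orbit of every
point of $\bbA^n(K)$ lies on a curve if $\trdeg_k K \leqslant n-3$.
\end{theorem}

Thus \emph{in characteristic zero, the transcendence degree needed to separate
orbit closures is exactly $n-1$ for semigroups and exactly $n-2$ for groups of
automorphisms} (for $n \geqslant 2$). We add some comments on these statements
and on earlier work.

\smallskip
(1) For a single map $g$ with $k(X)^g = k$, the Zariski dense orbit
conjecture~\cite[Conjecture 7.14]{MS} predicts a dense orbit in $X(k)$. It is
known for various classes of maps, among them endomorphisms of the affine plane
and of smooth projective surfaces~\cite{xie-plane, xie-surfaces} and certain
birational maps in higher dimension~\cite{MX}. J.~Xie asked for the least
transcendence degree over which a dense orbit
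exists~\cite[Section 1.6]{xie-surfaces}, and recorded the general bound
$n$~\cite[Section 1.2]{xie-remarks}. The closest predecessor of
Theorem~\ref{thm.main}(c) is due to Bell, Ghioca and Tucker~\cite{BGT}: a
single \emph{automorphism} without nonconstant invariants has a subvariety of
codimension $2$ with a dense orbit. Our theorem gives the bound $n-2$ for every
dominant rational map; see Corollary~\ref{cor.single}.

\smallskip
(2) We do not prove the conjecture for a single map, and we do not claim that
the bound in (c)(ii) is optimal. Theorem~\ref{thm.sharp} shows that any
improvement of it must use finite generation. It also shows that
\cite[Corollary 6.1]{BGR} fails over every countable field.

\smallskip
(3) Theorem~\ref{thm.main} does not ask that $x$ avoid all indeterminacy loci.
This change is forced. If $G$ consists of all dominant rational self-maps of
$\bbA^n$, then only generic points avoid them.

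\smallskip
(4) Part (a) of Theorem~\ref{thm.main} holds in every characteristic. Parts (b)
and (c) do not: the Frobenius map over $\overline{\bbF}_p$ requires
transcendence degree $n$~\cite[Section 1.2]{xie-remarks}.

\smallskip
(5) To prove Theorem~\ref{thm.main} we look for a subvariety of codimension $1$
or $2$ which lies in no proper invariant subvariety. For a single map we
combine the $p$-adic method of Amerik~\cite{amerik} with Cantat's theorem on
invariant hypersurfaces, as in~\cite{BGT}. Cantat's theorem concerns
\emph{totally} invariant hypersurfaces, and a non-invertible map can have
infinitely many others. We exclude these with Hilbert's irreducibility theorem.
Torsion groups, which the $p$-adic method does not see, are handled with
adjoint linear systems and Smith theory.

\smallskip
(6) The group in Theorem~\ref{thm.sharp}(b) is quasicyclic. Its construction is
an algebraic version of the conjugation method of Anosov and Katok~\cite{AK}.
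Non-linearizable quasicyclic groups of polynomial automorphisms appear
in~\cite{wright, BN}.

\section{Typical points} \label{sect.typical}

In this section the characteristic is arbitrary. Put $L = k(X)$, $F = L^G$ and
$r = r(G) = \trdeg_F L$. Note that $r = 0$ if and only if $G$ is finite. We
write $r(g)$ when the semigroup is generated by $g$. The next lemma is a form
of Artin's lemma, and plays the part of the rank computation
in~\cite[Section 2]{BGR}.

\begin{lemma} \label{lem.artin}
If $b_1, \dots, b_l \in L$ are linearly independent over $F$, then there are
$g_1, \dots, g_l \in G$ with $\det(b_i \circ g_j) \neq 0$.
\end{lemma}

\begin{proof}
Let $M$ be the matrix with rows $(b_1 \circ g, \dots, b_l \circ g)$,
$g \in G$. For $h \in G$, the matrix $h^*M$ has the same rank as $M$, and its
rows are among those of $M$. So the two have the same row space, and $h^*$
fixes the reduced echelon basis of this space. This basis therefore has entries
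in $F$. If $M$ had rank $< l$, it would annihilate a nonzero vector in $F^l$.
The row $g = 1$ shows that this is impossible.
\end{proof}

Choose an affine variety $Z$ with function field $F$, and a smooth affine dense
open subset $X_0 \subset X$ on which the induced map $\phi$ to $Z$ is regular.
After shrinking $Z$, and replacing $X_0$ by its preimage, we may assume the
following.

\smallskip
(P1) $k[X_0]$ is a free $k[Z]$-module, with basis $b_1, b_2, \dots$.

(P2) The fibers of $\phi$ have pure dimension $r$, and
$G \cdot x \subset \overline{\phi^{-1}(\phi(x))}$ for every $x \in X_0(K)$.

(P3) For any two components $C, C'$ of a geometric fiber of $\phi$, some
$g \in G$ induces a dominant rational map $C \dasharrow C'$.

\smallskip
Here (P1) is generic freeness. For (P2), let $\Delta \subset Z \times X$ be the
closure of the graph of $\phi$. Over a dense open subset of $Z$, each fiber
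$\Delta_z$ is the closure of $\phi^{-1}(z)$ and has pure dimension $r$. By
continuity, $(\phi(x), g(x)) \in \Delta$ whenever $g$ is defined at $x$. For
(P3), let $F'$ be the algebraic closure of $F$ in $L$. It is finite over $F$,
and $G$ acts on it with fixed field $F$. Hence $F'/F$ is Galois, and finitely
many elements of $G$ represent its Galois group. These elements give (P3) for
the geometric generic fiber, and so for all fibers over a dense open subset
of~$Z$.

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
For each $l$ apply Lemma~\ref{lem.artin} to $b_1, \dots, b_l$. Let
$U_l \subset X_0$ be the dense open set on which the resulting maps $g_j$ are
defined, take values in $X_0$, and satisfy $\det(b_i \circ g_j) \neq 0$. Let
$Y_l$ be the set of points of $X$ whose orbit misses $U_l$. It is closed,
proper and $G$-invariant.

Let $x \in X_0(K)$ lie on no $Y_l$. For each $l$ there is $h \in G$ with
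$h(x) \in U_l(K)$. The points $g_j h(x)$ lie in
$G \cdot x \cap \phi^{-1}(\phi(x))$, and no nonzero $K$-linear combination of
$b_1, \dots, b_l$ vanishes at all of them. By (P1), the $b_i$ form a $K$-basis
of the coordinate ring of $\phi^{-1}(\phi(x))$. So the orbit is dense in this
fiber, and $x$ is typical by (P2).
\end{proof}

\begin{lemma} \label{lem.dimension}
Let $K$ be algebraically closed. If $x \in X_0(K)$ and
$\dim \overline{G \cdot x} = r$, then $x$ is typical.
\end{lemma}

\begin{proof}
By (P2), $\overline{G \cdot x}$ contains a component of the fiber of $x$. It is
$G$-invariant, so by (P3) it contains all of them.
\end{proof}

Let $S \subset X$ be an irreducible closed subvariety. The closure $W(S)$ of
the orbit of its generic point is the smallest $G$-invariant closed set
containing $S$. We say that $S$ is \emph{sweeping} if $W(S) = X$. This property
is unchanged if we pass to a dense open subset of $X$ which meets $S$. We may
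therefore change the birational model of $X$ when we look for sweeping
subvarieties.

\begin{lemma} \label{lem.sweeping}
Suppose that every dense open subset of $X$ meets a sweeping subvariety of
dimension $d$. If $K$ is algebraically closed and $\trdeg_k K \geqslant d$,
then the typical points are dense in $X_K$.
\end{lemma}

\begin{proof}
Let $S$ be such a subvariety meeting $X_0$. It lies in no $Y_l$, so every
$K$-point over its generic point is typical. These points are dense in $S_K$.
Indeed, Noether normalization reduces this to $S = \bbA^d$, where we can take
the translates of one generic $K$-point by $k^d$. Finally, the union of all
such $S$ is dense in $X$.
\end{proof}

\section{Invariant hypersurfaces} \label{sect.hypersurfaces}

From now until the end of Section~\ref{sect.conclusion}, $k$ has characteristic
zero. We will use Iitaka's theorem that a variety of logarithmic general type
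has a finite automorphism group~\cite[Theorem 11.12]{iitaka}.

\begin{lemma} \label{lem.adjoint}
Let $\Gamma$ be an infinite group of birational self-maps of a smooth
projective variety $Y$.

\smallskip
(a) Suppose that $\dim Y \geqslant 2$, and that $T$ is a smooth irreducible
hypersurface with $K_Y + T$ ample. Then each $\gamma \in \Gamma$ maps $T$
birationally onto a hypersurface $\gamma(T)$, and infinitely many of these
hypersurfaces are distinct.

\smallskip
(b) If $\dim Y = 1$, then all but finitely many points have infinite orbits.
\end{lemma}

\begin{proof}
(a) Since $K_T$ is ample, $T$ is not ruled. By Abhyankar's
lemma~\cite[VI.1.2]{kollar}, no $\gamma$ contracts it. The pair $(Y,T)$ is
canonical~\cite[Corollary 2.31]{KM}. Hence $H^0(Y, m(K_Y + T))$ is the space of
rational $m$-canonical forms which have a pole of order at most $m$ along $T$
and are regular along every other divisorial valuation of $k(Y)$. The
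stabilizer of $T$ therefore acts on $\bigoplus_m H^0(Y, m(K_Y+T))$. By
ampleness it consists of automorphisms of $Y$ preserving $T$, and by Iitaka's
theorem it is finite.

(b) The stabilizer of a finite set of at least three points is finite.
\end{proof}

Call a prime divisor \emph{horizontal} for $G$ if it dominates $Z$, that is, if
every nonzero element of $F$ is a unit at its generic point. Part (a) of the
next lemma is a relative form of Cantat's theorem; see~\cite{BMT} for that
theorem and its history, and also~\cite{BRS}. The proof by logarithmic forms
goes back to Jouanolou.

\begin{lemma} \label{lem.forms}
Let $\overline X$ be a smooth projective variety of dimension $n$.

\smallskip
(a) Let $G$ be generated by a dominant map
$f \colon \overline X \dasharrow \overline X$. There are only finitely many
horizontal prime divisors $D$ such that $f^*D - D$ is supported on divisors
contracted by $f$.

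\smallskip
(b) Let $G$ be a torsion group of automorphisms of a dense open subset
$X \subset \overline X$. Only finitely many horizontal prime divisors of $X$
have finite orbits.
\end{lemma}

\begin{proof}
Let $B$ be the sum of the prime divisors contracted by $f$ in case (a), and of
those outside $X$ in case (b). Suppose the assertion is false. Then there are
reduced divisors $D_1, D_2, \dots$ with horizontal components, no two of which
share a component with each other or with $B$, such that $g^*D_i = D_i$ away
from $B$. Here and below, $g = f$ in case (a), and $g \in G$ is arbitrary in
case (b), where $D_i$ is the sum over an orbit.

Let $C$ be the space of finitely supported sequences $c = (c_i)$ in $k$ with
$\sum c_i [D_i] = 0$ in $H^1(\overline X, \Omega^1)$. It has infinite
dimension. For $c \in C$ there is a rational $1$-form $\omega_c$ which is
locally equal to $\sum c_i \, du_i/u_i$ plus a regular form, where $u_i$ is a
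local equation of $D_i$. We may take $\omega_c$ linear in $c$. The form
$g^*\omega_c$ has at most simple poles, and along a prime divisor outside $B$
it has the same polar part as $\omega_c$. Hence
\[ g^*\omega_c - \omega_c \in M := H^0(\overline X, \Omega^1(B)), \]
and $M$ has finite dimension.

In case (a), it follows that $\omega_c$ is invariant for all $c$ in a subspace
of finite codimension. In case (b), let $M_c \subset M$ be the span of the
forms $g^*\omega_c - \omega_c$. Then $G$ acts on the affine space
$\omega_c + M_c$. By Schur's theorem, its image in the affine group is locally
finite. Each finite subgroup of this image has a nonempty affine subspace of
fixed points, and a minimal such subspace is fixed by all of $G$.

In both cases we obtain $G$-invariant forms $\omega_0, \dots, \omega_n$ whose
residues along the $D_i$ are given by linearly independent vectors
$c^{(0)}, \dots, c^{(n)} \in C$. These $n+1$ forms are linearly dependent over
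$L$. Take a shortest relation $\sum a_j \omega_j = 0$, with one coefficient
equal to $1$. Applying $g^*$ and subtracting shows that $a_j \in F$. Taking
residues, we see that $\sum_j a_j c_i^{(j)} \in F$ vanishes on $D_i$. As $D_i$
is horizontal, $\sum_j a_j c_i^{(j)} = 0$ for every $i$. This contradicts the
independence of the $c^{(j)}$.
\end{proof}

\section{The case of a single map} \label{sect.single}

We say that the $g$-orbit of $x$ is \emph{well defined} if $g$ is defined at
each of $x, g(x), g(g(x)), \dots$. The following lemma is due to
Amerik~\cite{amerik} over number fields. For the general case
see~\cite[Proposition 3.24]{xie-surfaces}. We recall the construction.

\begin{lemma} \label{lem.polydisc}
Let $g \colon X \dasharrow X$ be dominant and $U \subset X$ be dense and open,
all defined over a finitely generated field $k_0 \subset k$. For infinitely
many primes $p$ there are an embedding $k_0 \hookrightarrow \bbC_p$, an integer
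$N \geqslant 1$, an open subset $\cB \subset U(\bbC_p)$ analytically isomorphic
to the closed unit $n$-polydisc, and a map
$\Phi \colon \bbZ_p \times \cB \to \cB$ given by restricted power series, with
the following properties.

\smallskip
(a) The $g$-orbit of every point of $\cB$ is well defined and lies in $U$.

\smallskip
(b) $\Phi(m, y) = g^{Nm}(y)$ for all $y \in \cB$ and all integers
$m \geqslant 0$.
\end{lemma}

\begin{proof}
Shrink $U$ so that it is smooth and affine and $g$ is \'etale on it. Spread
this situation out over a finitely generated ring, with geometrically
irreducible fibers. By~\cite{cassels}, this ring embeds in $\bbZ_p$ for
infinitely many odd primes $p$. By Hrushovski's theorem
(see~\cite{amerik, varshavsky}), the reduction of $g$ has a periodic point over
some $\bbF_q$ whose cycle lies in the reduction of $U$. Lift it to an
unramified point, and let $\cB$ be the set of integral points congruent to this
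lift modulo $p$. In coordinates on $\cB$, the return map is given by restricted
power series which reduce modulo $p$ to an invertible affine map over $\bbF_q$.
Some iterate $g^N$ is therefore congruent to the identity modulo $p$, and
$\Phi$ exists by~\cite[Theorem 1]{poonen}.
\end{proof}

We keep $U$ affine as in this proof, so that regular functions on $U$ restrict
to restricted power series on $\cB$. By continuity, $\Phi$ is an action of
$\bbZ_p$. In particular, $g^N$ is a bijection of $\cB$.

The next lemma produces algebraic points in such polydiscs. Its proof follows
the argument for irreducibility of Xie's adelic
topology~\cite[Section 3]{xie-surfaces}; compare~\cite[Section 2]{MX}.

\begin{lemma} \label{lem.hilbert}
Let $X$ and a dominant map $f \colon X \dasharrow X$ be defined over $k_0$. Let
$\iota_j \colon k_0 \to \bbC_{p_j}$ be embeddings, for finitely many distinct
primes $p_j$, and let $\cU_j \subset X(\bbC_{p_j})$ be nonempty open sets of
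smooth points. Then there are a finite extension $k_1/k_0$ and a point
$x \in X(k_1)$, outside any prescribed proper closed subset of $X$, such that

\smallskip
(a) each $\iota_j$ has an extension to $k_1$ which sends $x$ into $\cU_j$;

\smallskip
(b) $f$ restricts to a finite \'etale map $X'' \to X'$ of dense open subsets,
defined over $k_0$, with $x \in X'$, and the fiber over $x$ is a single Galois
orbit over~$k_1$.
\end{lemma}

\begin{proof}
The $\overline{k_0}$-points of the prescribed subset lie in a proper closed
subset defined over $k_0$. So we can choose finite \'etale maps
$X'' \xrightarrow{f} X' \xrightarrow{q} A$ over $k_0$, where
$A \subset \bbA^n$ is open and $X'$ contains none of these points. The sets
$q(\cU_j \cap X')$ are open and nonempty, so they contain points with
coordinates algebraic over $\bbQ$. Adjoin a suitable normal number field to
$k_0$, and extend the $\iota_j$. By weak approximation in this number field,
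there are $a \in k_0^n$ and an integer $m \geqslant 1$ such that
$\iota_j(a + m\bbZ^n) \subset q(\cU_j \cap X')$ for all $j$.

Over a finitely generated field of characteristic zero, every Hilbert set
contains points with coordinates in $\bbZ$~\cite[Chapter 9]{lang}. Hence for
some $b \in a + m \bbZ^n$ the fiber $(q \circ f)^{-1}(b)$ is the spectrum of a
field. Then $q^{-1}(b) = \Spec k_1$ defines a point $x$ satisfying (b). A point
of $\cU_j$ over $\iota_j(b)$ gives the extension of $\iota_j$ required in (a).
\end{proof}

\begin{cor} \label{cor.infinite}
Let $g_1, \dots, g_s$ have infinite order, and let $U \subset X$ be dense and
open. There is $x \in U(k)$ whose $g_j$-orbit is well defined, infinite and
contained in $U$, for every $j$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem.polydisc} to each $g_j$, with distinct primes. The set
$\cU_j$ of points of $\cB_j$ not fixed by $g_j^{N_j}$ is open and nonempty. Its
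points have infinite orbits. Otherwise $m \mapsto \Phi_j(m,y)$ would take some
value infinitely often, and so would be constant. Now apply
Lemma~\ref{lem.hilbert} with $f$ the identity.
\end{proof}

\begin{proposition} \label{prop.single}
Let $G$ be generated by a map $g$ of infinite order, and let $U \subset X$ be
dense and open. Let $c = 1$, or let $c = 2$ and $r(g) \geqslant 2$. Then there
is a sweeping subvariety $S$ of codimension $c$, containing a point whose
$g$-orbit is well defined and lies in $U$.
\end{proposition}

\begin{proof}
We may assume that $X$ is smooth and projective. Take $k_0$, $N$, $\cB$ and
$\Phi$ from Lemma~\ref{lem.polydisc}, and put $f = g^N$. Since $g$ acts on
$k(X)^f$ with finite order, $r(f) = r(g)$. Let $\phi_f$ be the quotient map for
$f$, and let $\Sigma$ be the union of the finitely many divisors in
Lemma~\ref{lem.forms}(a). Use Lemma~\ref{lem.hilbert} to choose
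$x \in X(k_1) \cap \cB$ such that $x \notin \Sigma$, $f(x) \neq x$, and
$\phi_f$ is defined and smooth at $x$.

Let $S$ be the component through $x$ of the intersection of $c$ general
hyperplane sections through $x$, defined over $k_1$. It is smooth at $x$ and
defined over $k_1$, and it does not contain $f(x)$. If $c = 2$, then $S$
dominates the target of $\phi_f$, because the fibers of $\phi_f$ have dimension
at least $2$. Let $W$ be the closure of $\bigcup_{m \geqslant 0} f^m(S)$. It is
defined over $k_1$, and it suffices to show that $W = X$.

Let $S_0 \subset S(\bbC_p) \cap \cB$ be a small polydisc around $x$. It is
Zariski dense in $S$, and the nonnegative integers are dense in $\bbZ_p$. So
$W$ is the Zariski closure of $\Phi(\bbZ_p \times S_0)$. Since restricted power
series form a domain, $W$ is geometrically irreducible. It contains $S$ and
$f(x)$, so $\dim W > \dim S$. This settles the case $c = 1$.

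Let $c = 2$, and suppose that $W$ is a hypersurface. If $y \in W \cap \cB$,
then $\Phi(m,y) \in W$ for all integers $m \geqslant 0$, hence for all
$m \in \bbZ_p$. Therefore
\begin{equation} \label{e.local}
f^{-1}(W) \cap \cB = W \cap \cB .
\end{equation}
Put $x' = \Phi(-1,x)$. Let $X'' \to X'$ be as in Lemma~\ref{lem.hilbert}(b).
Since this map is finite, $X''$ contains every point which $f$ sends into $X'$.
In particular, $x' \in X''$.

Let $D$ be a geometric component of the preimage of $W \cap X'$ in $X''$. It
maps onto $W \cap X'$, so it contains a point of the fiber over $x$. That fiber
is a single Galois orbit over $k_1$, so a conjugate of $D$ passes through $x'$.
By~\eqref{e.local}, a $p$-adic neighborhood of $x'$ in this conjugate lies in
$W$. Hence the conjugate is open in $W$. As $W$ is defined over $k_1$, so is
$D$.

We have shown that $W$ is the only prime divisor which $f$ maps onto $W$, and
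that $f$ is generically \'etale along it. Thus $f^*W - W$ is supported on
contracted divisors. Moreover, $W$ is horizontal for $f$, because it contains
$S$. Hence $x \in W \subset \Sigma$, a contradiction.
\end{proof}

\section{The case of a torsion group} \label{sect.torsion}

In this section $X$ is smooth and $G$ is an infinite torsion group of
automorphisms of $X$. Recall that the fixed locus of a finite group $H$ of
automorphisms is smooth, with tangent space $(T_yX)^H$ at $y$.

\begin{lemma} \label{lem.smith}
The $k$-points with finite orbits are not dense in $X$.
\end{lemma}

\begin{proof}
Suppose they are dense. The stabilizer of one of them has finite index in $G$
and acts faithfully on the tangent space. By the Jordan--Schur theorem, $G$ has
an abelian subgroup $A$ of finite index which embeds in $(k^*)^n$. If some
primary component of $A$ is infinite, it contains a quasicyclic group. Such a
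group has no proper subgroup of finite index, so it fixes every point with a
finite orbit. This is absurd. Hence $A$ has an element $g_\ell$ of order $\ell$
for infinitely many primes $\ell$.

These elements are defined over a countable subfield of $k$, which we embed in
$\bbC$. Smith's inequality~\cite[Theorem III.7.9]{bredon} gives
\[ \dim H^*(X^{g_\ell}(\bbC), \bbF_\ell) \leqslant \dim H^*(X(\bbC), \bbF_\ell). \]
Since $X(\bbC)$ has the homotopy type of a finite complex, the number of
components of $X^{g_\ell}$ has a bound $b$ independent of $\ell$.

Let $y$ have a finite orbit. Its stabilizer $A_y$ contains all but finitely
many $g_\ell$. For these, let $C_\ell(y)$ be the component of $X^{g_\ell}$
through $y$. Its tangent space at $y$ is a sum of weight spaces of $A_y$, so
there are finitely many possibilities for it. If $C_\ell(y)$ and $C_{\ell'}(y)$
have the same tangent space, then both coincide near $y$ with the fixed locus
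of $\langle g_\ell, g_{\ell'} \rangle$. So $C_\ell(y)$ takes only finitely many
values.

Choose $y_1$ with a finite orbit, and an infinite set of primes on which
$C_\ell(y_1)$ has a constant value $C_1$. Next choose $y_2 \notin C_1$ with a
finite orbit, and an infinite subset on which $C_\ell(y_2)$ has a constant
value $C_2$. Continue, taking each point outside the components already found.
After $b+1$ steps some $X^{g_\ell}$ has $b+1$ components, a contradiction.
\end{proof}

\begin{proposition} \label{prop.torsion}
If $r \geqslant 2$, then every dense open subset $U \subset X$ meets a sweeping
subvariety of codimension $2$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the union of the divisors in Lemma~\ref{lem.forms}(b). By
Lemma~\ref{lem.smith} there is $x \in U(k)$ outside $\Sigma$, with an infinite
orbit, at which $\phi$ is defined and smooth. If $n = 2$, put $S = \{x\}$.
Otherwise, in a smooth projective compactification of $X$, intersect two
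general hypersurface sections of large degree through $x$, and let $S$ be the
part lying in $X$. Then $S$ is irreducible, dominates $Z$, and is a point or of
general type. So its automorphism group is finite. If $S$ had a finite orbit, a
subgroup of finite index would fix it pointwise, and would fix $x$. Hence the
orbit of $S$ is infinite.

The components of $W(S)$ are the translates of any one which contains $S$. So
they have dimension at least $n-1$. If they were hypersurfaces, the one
containing $S$ would be horizontal with a finite orbit, contrary to
$x \notin \Sigma$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm.main}}
\label{sect.conclusion}

If $G$ is finite, every point of $X_0$ is typical by
Lemma~\ref{lem.dimension}. We assume from now on that $G$ is infinite. If $G$
has no element of infinite order, it is a torsion group of birational maps.
Under hypothesis (i), it is then a group of automorphisms of the smooth locus
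of $X$.

\smallskip
(b) By Lemma~\ref{lem.sweeping}, it suffices to find a sweeping hypersurface
meeting a given dense open set. If $G$ has an element of infinite order, use
Proposition~\ref{prop.single}. Otherwise apply Lemma~\ref{lem.adjoint} to a
smooth projective model of $X$.

\smallskip
(c) Suppose first that $r = 1$. By Corollary~\ref{cor.infinite} or
Lemma~\ref{lem.smith}, the $k$-points with infinite orbits are dense. Those in
$X_0$ are typical by Lemma~\ref{lem.dimension}.

Now let $r \geqslant 2$, and fix a dense open set $U$. By
Lemma~\ref{lem.sweeping}, it suffices to find a sweeping subvariety of
codimension $2$ meeting $U$. Propositions~\ref{prop.torsion}
and~\ref{prop.single} provide one if $G$ is torsion, or if $r(g) \geqslant 2$
for some $g \in G$. So we may assume that $G$ has elements of infinite order,
and that all of them satisfy $r(g) = 1$.

For such an element $g$, let $L_g$ be the algebraic closure of $L^g$ in $L$. It
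is finite over $L^g$, so a power of $g$ fixes it pointwise. Let $Y_g$ be a
smooth projective model of $L_g$, and let $\pi_g \colon X \dasharrow Y_g$ be
the induced map. On some dense open set $X_g \subset U$, the map $\pi_g$ is a
smooth morphism whose nonempty fibers are geometrically irreducible curves.
Preimages under $\pi_g$ will be taken in $X_g$. The preimage of an irreducible
subvariety is then irreducible or empty.

\begin{lemma} \label{lem.saturate}
Suppose that the $g$-orbit of $x \in X_g(k)$ is well defined, infinite and
contained in $X_g$. Let $V \subset X_g$ be an irreducible subvariety through
$x$. Every $G$-invariant closed set which contains $V$ also contains
$\pi_g^{-1}(\overline{\pi_g(V)})$.
\end{lemma}

\begin{proof}
Let $g^N$ fix $L_g$ pointwise. View the generic point of $V$ as a
$k(V)$-point of $X$. It specializes to $x$, so its $g^N$-orbit is infinite and
lies in $X_g$. This orbit lies in a fiber of $\pi_g$, and is dense there. So
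the invariant set contains the generic fiber over $\overline{\pi_g(V)}$, which
is dense in the whole preimage.
\end{proof}

\emph{Case 1: $L_g \neq L_h$ for two elements $g, h$ of infinite order.}
The compositum $L_g L_h$ has transcendence degree $n$. So at a general point
the fibers of $\pi_g$ and $\pi_h$ have distinct tangent lines. By
Corollary~\ref{cor.infinite}, there is such a point $x$ to which
Lemma~\ref{lem.saturate} applies for both $g$ and $h$. Take an irreducible $S$
of codimension $2$, smooth at $x$, with $T_xS$ complementary to the plane
spanned by these two lines. Then $W(S)$ contains
$D = \pi_g^{-1}(\overline{\pi_g(S)})$. This irreducible hypersurface has a
smooth branch at $x$ with tangent space $T_xS \oplus \ker d\pi_g$, so it
dominates $Y_h$. Applying Lemma~\ref{lem.saturate} to $D$ and $h$ gives
$W(S) = X$.

\smallskip
\emph{Case 2: the field $L_g$ is the same for all $g$ of infinite order.}
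Fix one such $g$, and write $Y = Y_g$ and $\pi = \pi_g$. Every element of
infinite order preserves $L_g$ and acts on it with finite order. If $h \in G$
has finite order, then $hgh^{-1} \in G$ has infinite order, so $h$ preserves
$L_g$ as well. Thus $G$ induces a torsion group $\Gamma$ of birational maps of
$Y$, and we write $\overline h$ for the image of $h$. The group $\Gamma$ is
infinite, because $r \geqslant 2$.

Choose $x$ as in Lemma~\ref{lem.saturate}, and a hypersurface $T \subset Y$
through $\pi(x)$ with an infinite $\Gamma$-orbit. If $n \geqslant 3$, we take
for $T$ a general hypersurface section of large degree through $\pi(x)$, and
use Lemma~\ref{lem.adjoint}(a). If $n = 2$, we choose $x$ outside finitely many
fibers, and use Lemma~\ref{lem.adjoint}(b). Let $S$ be the closure of an
irreducible subvariety of $\pi^{-1}(T)$ of dimension $n-2$ which contains $x$
and dominates $T$. By Lemma~\ref{lem.saturate}, $W(S)$ contains the
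hypersurface $\pi^{-1}(T)$. It remains to show that $W(S)$ contains infinitely
many hypersurfaces.

Assume (i). The elements of $G$ lift to quasi-finite self-maps of the
normalization of $X$, so we may assume that $X$ is normal. Let $\delta$ be the
generic point of $\pi^{-1}(T)$. For $h \in G$, the point $h(\delta) \in W(S)$
has codimension $1$. The rational map $\pi$ is therefore defined at
$h(\delta)$, and sends it to the generic point of $\overline h(T)$. So
infinitely many of the points $h(\delta)$ are distinct.

Assume (ii). A finitely generated torsion group of automorphisms of a smooth
projective curve is finite (in genus $0$, by Schur's theorem). Hence
$n \geqslant 3$. Fix a finite generating set of $G$. There is a dense open set
$Y' \subset \pi(X_g)$ such that, for each generator $h$ and each $y \in Y'$,
the map $h$ sends the fiber over $y$ dominantly to the fiber over
$\overline h(y)$. Take the degree of $T$ so large that its geometric genus
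exceeds that of every hypersurface in $Y \setminus Y'$. Each $\gamma(T)$ is
birational to $T$, so it meets $Y'$. By induction on word length,
$\pi^{-1}(\gamma(T)) \subset W(S)$ for every $\gamma \in \Gamma$. These are
infinitely many hypersurfaces, and Theorem~\ref{thm.main} is proved. \qed

\section{Examples and corollaries} \label{sect.examples}

For the proof of Theorem~\ref{thm.sharp}, let $k$ be countable and fix a prime
$\ell$ different from its characteristic. We write $\mu_m \subset k^*$ for the
group of $m$-th roots of unity, and
$\mu_{\ell^\infty} = \bigcup_i \mu_{\ell^i}$.

\begin{proof}[Proof of Theorem~\ref{thm.sharp}(a)]
Use coordinates $(y,u)$ on $\bbA^{n-1} \times \bbA^1$, and let
$\Gamma_i = (\mu_{\ell^i})^{n-1}$ act diagonally on $y$. List the nonconstant
polynomials in $k[y]$ as $Q_1, Q_2, \dots$, and put
\[ P_i(y) = \prod_{j \leqslant i} \; \prod_{\gamma \in \Gamma_i} Q_j(\gamma y). \]
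Let $G$ be generated by the maps
\[ g_{i,\gamma}(y,u) = (\gamma y, \, P_i(y) u), \qquad i \geqslant 1, \
\gamma \in \Gamma_i . \]
The fixed field of $g_{1,1}$ is $k(y)$. The union of the $\Gamma_i$ is dense in
the torus, so $k(y,u)^G = k$.

Let $\trdeg_k K \leqslant n-2$ and $(a,b) \in K^{n-1} \times K$. Then
$Q_j(a) = 0$ for some $j$. Consider the proper closed set
\[ \{u = 0\} \, \cup \, (\Gamma_j a \times \bbA^1) , \]
which contains $(a,b)$. A generator with $i \leqslant j$ preserves each of its
two parts. A generator with $i > j$ maps both parts into $\{u = 0\}$, since
$P_i$ vanishes on $\Gamma_j a$. So this set contains the orbit of $(a,b)$.
\end{proof}

For part (b), let $k^*$ act on $\bbA^n$ by scalars.

\begin{lemma} \label{lem.shear}
Let $C \subset \bbA^n$ be a closed cone of dimension at most $n-2$, let
$m \geqslant 1$, and let $a \in k(\bbA^n)$ be nonconstant. There is an
automorphism $\psi$ of $\bbA^n$ which commutes with $\mu_m$ and fixes $C$
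pointwise, such that $a \circ \psi$ is not $k^*$-invariant.
\end{lemma}

\begin{proof}
If $a$ is not $k^*$-invariant, take the identity. Otherwise number the
coordinates so that $a$ involves $x_n$. The projection of $C$ to the first
$n-1$ coordinates is not dense, so some nonzero form $P(x_1, \dots, x_{n-1})$
vanishes on $C$. Multiplying by a power of $x_1$, we may assume that its degree
$d$ satisfies $d > 1$ and $d \equiv 1 \pmod m$. Then $\psi(x) = x + P(x) e_n$
commutes with $\mu_m$ and fixes $C$ pointwise. Moreover,
$a(\psi(sx)) = a(x + s^{d-1} P(x) e_n)$ depends on $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}(b)]
List the irreducible subvarieties of $\bbA^n$ of dimension at most $n-3$ as
$S_1, S_2, \dots$, and the nonconstant rational functions as
$a_1, a_2, \dots$. We construct automorphisms $\theta_i$, powers $m_i$ of
$\ell$, and cones $C_i$ of dimension at most $n-2$. Start with
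$\theta_0 = \mathrm{id}$, $m_0 = 1$ and $C_0 = \{0\}$. For $i \geqslant 1$ put
\[ C_i = C_{i-1} \cup \overline{k^* \cdot \theta_{i-1}^{-1}(S_i)} . \]
Let $\psi_i$ be given by Lemma~\ref{lem.shear} for $C_i$, $m_{i-1}$ and
$a_i \circ \theta_{i-1}$, and put $\theta_i = \theta_{i-1} \circ \psi_i$. The
function $a_i \circ \theta_i$ is not $k^*$-invariant, and $\mu_{\ell^\infty}$
is dense in $k^*$. So we can choose a power $m_i > m_{i-1}$ of $\ell$ such that
$a_i \circ \theta_i$ is not $\mu_{m_i}$-invariant.

For $\zeta \in \mu_{m_i}$, the automorphism
\[ \rho(\zeta) = \theta_j \circ \zeta \circ \theta_j^{-1} \]
is the same for all $j \geqslant i$, because $\psi_{j+1}$ commutes with
$\zeta$. We obtain a faithful action $\rho$ of $\mu_{\ell^\infty}$. Let $G$ be
its image. By the choice of the $m_i$, no $a_i$ is $G$-invariant. Hence
$k(\bbA^n)^G = k$.

Let $\trdeg_k K \leqslant n-3$ and $x \in \bbA^n(K)$. Then $x \in S_i(K)$ for
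some $i$, and $w = \theta_{i-1}^{-1}(x)$ lies on $C_i$. Every $\psi_j$ with
$j \geqslant i$ fixes the cone $C_i$ pointwise, so $\theta_j$ agrees with
$\theta_{i-1}$ on it. Therefore
\[ \rho(\zeta)(x) = \theta_{i-1}(\zeta w) \quad \text{for all }
\zeta \in \mu_{\ell^\infty} . \]
The orbit of $x$ thus lies on the image under $\theta_{i-1}$ of a line.
\end{proof}

\begin{remark}
There are also torsion-free examples. In characteristic zero, identify
$\mu_{\ell^\infty}$ with $\bbZ[1/\ell]/\bbZ$, and let $t \in \bbZ[1/\ell]$ act
on $\bbA^3 \times \bbA^1$ by $(x,u) \mapsto (\rho(t)(x), u+t)$. The element
$t = 1$ has fixed field $k(x)$, so all invariants are constant. The orbit of
every $k$-point lies on a surface.
\end{remark}

Combining Theorems~\ref{thm.main} and~\ref{thm.sharp}
with~\cite[Corollary 6.1]{BGR}, we find the exact range of validity of that
corollary in characteristic zero.

\begin{cor}
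Let $k$ be algebraically closed of characteristic zero, and let
$n \geqslant 1$. Consider the assertion that, for every $X$ of dimension $n$,
the condition $k(X)^G = k$ implies that some point of $X(k)$ has a dense orbit.

\smallskip
(a) It holds for all semigroups $G$ of dominant morphisms if and only if $k$ is
uncountable or $n = 1$.

\smallskip
(b) It holds for all groups $G$ of automorphisms if and only if $k$ is
uncountable or $n \leqslant 2$. \qed
\end{cor}

For a single map, the orbit can be kept away from the indeterminacy locus, as
the Zariski dense orbit conjecture requires.

\begin{cor} \label{cor.single}
Let $k$ have characteristic zero, and let $g \colon X \dasharrow X$ be dominant
with $k(X)^g = k$. Let $K/k$ be algebraically closed with
$\trdeg_k K \geqslant n-2$. For every dense open subset $U \subset X$ there is
a point of $U(K)$ whose $g$-orbit is well defined, lies in $U$, and is dense in
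$X_K$.
\end{cor}

\begin{proof}
Here $r(g) = n$. Apply Proposition~\ref{prop.single} to $U \cap X_0$, with
$c = \min(n,2)$. A $K$-point over the generic point of $S$ is typical. Its
orbit is well defined and lies in $U$, because this holds for one of its
specializations.
\end{proof}

\end{document}
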